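# A short proof of the Molla–Santana–Yeager theorem on disjoint chorded cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molla, Santana and Yeager determined, for $k\ge2$, the graphs with at least $4k$ vertices and Ore-degree at least $6k-2$ that have no $k$ vertex-disjoint chorded cycles. We give a short, self-contained proof. We choose $k-1$ chorded cycles so that the rest of the graph has as many vertices, and then as many edges, as possible.

## 1. Introduction

Graphs are finite and simple, and "disjoint" means vertex-disjoint. A cycle is *chorded* if some edge joins two of its nonconsecutive vertices. The *Ore-degree* $\sigma_2(G)$ is the minimum of $d(x)+d(y)$ over distinct nonadjacent vertices $x,y$.

Finkel [3] proved that a graph with at least $4k$ vertices and minimum degree at least $3k$ has $k$ disjoint chorded cycles. Chiba, Fujita, Gao and Li [1] weakened the degree hypothesis to $\sigma_2\ge 6k-1$. Molla, Santana and Yeager found all the sharpness examples.

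**Theorem** ([6]). *Let $k\ge2$, and let $G$ be a graph with $n\ge4k$ vertices and $\sigma_2(G)\ge6k-2$. Then $G$ has no $k$ disjoint chorded cycles if and only if either*

- *$G\cong K_{3k-1,\,n-3k+1}$ with $n\ge 6k-2$, or*
- *$G\cong K_{3k-2,\,3k-2,\,1}$.*

Later, Kostochka, Yager and Yu [5] extended the classification to $\sigma_2\ge6k-3$ in a longer paper, and [7] treated mixtures of cycles and chorded cycles under a minimum degree condition. I know of no earlier proof of the Theorem simpler than the original one.

**What is new.** The contribution of this paper is the proof. The argument in [6] chooses $k-1$ cycles by three criteria: fewest vertices, most chords, and a longest path in the remainder. It then analyses two cases separately, according to whether that path spans the remainder. Its arXiv version uses 28 auxiliary statements.

We replace the last two criteria by one: *the remainder has as many edges as possible*. Every exchange of vertices then gives an inequality between two degrees. The spanning and nonspanning cases disappear, and one exchange argument identifies both extremal graphs. The proof has six lemmas and uses no outside result. In particular, it reproves the two results quoted before the Theorem for $k\ge 2$.

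**Borrowed ideas.** Passing to an edge-maximal graph, minimizing the number of vertices on the cycles, and Lemma 2(a) are standard, and all appear in [6]. The number of edges in the remainder is used in [4], for ordinary cycles, as a tie-break after the longest-path criterion. Lemma 1 uses Pósa's path rotation. See [2] for more on vertices of small degree in graphs without chorded cycles.

**Notation.** We identify subgraphs with their vertex sets when convenient. We write $d_S(v)$ for the number of neighbours of $v$ in $S$, and $e(S,T)$ for the number of edges between disjoint sets $S$ and $T$. Expressions such as $R-v+c$ denote induced subgraphs. "Complete to $S$" means adjacent to every vertex of $S$.

A graph is *chordless* if it contains no chorded cycle. We often use the fact that a path, together with an outside vertex having three neighbours on it, contains a chorded cycle. In particular, two triangles sharing an edge form a chorded 4-cycle.

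## 2. Chordless graphs

**Lemma 1.** *A chordless graph $H$ with at least three vertices has at least three vertices of degree at most $2$. If it has exactly three and $\delta(H)\ge2$, then $H$ is $K_3$ or $K_{2,3}$.*

*Proof.* Suppose first that $\delta(H)\ge2$. It suffices to treat connected $H$. An end of a longest path has all its neighbours on that path, so it has degree $2$.

Let $v_1\dots v_m$ be a longest path, and take edges $v_1v_i$ and $v_jv_m$ with $i\ge3$ and $j\le m-2$. The path $v_{i-1}\dots v_1v_i\dots v_m$ is also longest, so $v_{i-1}$ has degree $2$. By symmetry, so does $v_{j+1}$. Thus $v_1,v_{i-1},v_m$ are three vertices of degree $2$.

Suppose there are no others. Then $i-1=j+1$. If $v_1v_m$ is an edge, then $i=m$ and $j=1$, so $m=3$ and $H=K_3$. Otherwise
$$v_{j-1}\dots v_1\;v_i\,v_{j+1}\,v_j\;v_m\dots v_{i+1}$$
is a longest path. Its ends have degree $2$, so $j=2$ and $m=i+1=5$. Hence $v_1,v_3,v_5$ all have neighbourhood $\{v_2,v_4\}$, and $v_2v_4$ is not an edge since $H$ is chordless. A further neighbour of $v_2$ or $v_4$ would be an end of a five-vertex path, and so a fourth vertex of degree $2$. Therefore $H=K_{2,3}$.

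If some vertex $v$ has degree at most $1$, use induction on $|H|$, the case $|H|=3$ being trivial. Among three vertices of degree at most $2$ in $H-v$, two are nonadjacent to $v$. Take these two and $v$. ∎

## 3. Optimal systems

A chorded cycle in a bipartite graph has at least three vertices on each side. So $K_{3k-1,n-3k+1}$ has no $k$ disjoint chorded cycles. In $K_{3k-2,3k-2,1}$, at least $k-1$ of $k$ such cycles would avoid the singleton part. This would require $6(k-1)+4$ vertices, and there are only $6k-3$. This proves the "if" direction.

Deleting any edge from either graph makes $\sigma_2$ smaller than $6k-2$, while adding edges to a graph preserves the degree hypothesis. So for the "only if" direction we may assume that $G$ is edge-maximal without $k$ disjoint chorded cycles.

A *system* is a set $\mathcal C$ of $k-1$ disjoint chorded cycles in $G$. Its *remainder* $R$ is the subgraph induced by all other vertices. The remainder is chordless, and for $C\in\mathcal C$ the graph $G[R\cup C]$ has no two disjoint chorded cycles.

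Since $n\ge4k$, the graph $G$ is not complete. Adding an edge creates $k$ disjoint chorded cycles, so $G$ has a system with $|R|\ge4$. Call a system *optimal* if

> $|R|$ is maximum and, subject to this, the number of edges $e(R)$ is maximum.

From now on, $\mathcal C$ is an **arbitrary** optimal system with remainder $R$. Thus each lemma also applies to any optimal system obtained from $\mathcal C$ by an exchange.

A cycle $C\in\mathcal C$ is *short* if $|C|=4$, and *long* otherwise. In a short cycle, fix a chord $s_1s_2$ and call the other two vertices $t_1,t_2$ the *tips*. A vertex $v\in R$ *can replace* $c\in C$ if $C-c+v$ contains a chorded cycle. By the maximality of $|R|$, this cycle spans $C-c+v$, so the exchange gives a system with remainder $R-v+c$.

**Lemma 2.** *Let $v\in R$ and $C\in\mathcal C$.*

*(a) If $C$ is long, then $d_C(v)\le3$. If $d_C(v)=3$, the neighbours of $v$ meet every pair of consecutive vertices of $C$. This part needs only the maximality of $|R|$.*

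*(b) If $v$ can replace $c$, then $d_{R-v}(c)\le d_R(v)$. If equality holds, the new system is optimal.*

*(c) Let $C$ be short. If $d_C(v)=3$, then $v$ can replace either tip, and can replace its non-neighbour on $C$. If $d_C(v)=4$, then $v$ can replace any vertex of $C$.*

*Proof.* (a) If three neighbours of $v$ on $C$ avoid two consecutive vertices $c,c'$, then $C-c-c'+v$ contains a chorded cycle shorter than $C$, which is impossible. So any three neighbours meet every consecutive pair. Given four neighbours, every consecutive pair must therefore lie among those four, and $|C|=4$.

(b) We have $e(R-v+c)=e(R)-d_R(v)+d_{R-v}(c)$.

(c) Deleting a tip leaves a triangle, on which $v$ has at least two neighbours. In the other cases $v$ is complete to a three-vertex path in $C-c$, where $c$ is the vertex to be replaced. ∎

**Lemma 3.** $\delta(R)\ge2$.

*Proof.* Suppose $d_R(v)\le1$. Lemma 1, applied to $R-v$, gives two non-neighbours $x,y$ of $v$ with $d_R(x),d_R(y)\le2$. Then
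$$\sum_{C\in\mathcal C}\bigl(2d_C(v)+d_C(x)+d_C(y)\bigr)\ge2(6k-2)-6>12(k-1),$$
so some $C$ contributes at least $13$. By Lemma 2(a) this cycle is short, and hence $d_C(v)\ge3$.

By Lemma 2(b), every vertex that $v$ can replace has at most one neighbour in $\{x,y\}$. So $C$ contributes at most $8+4=12$ if $d_C(v)=4$, and at most $6+(1+1+2+2)=12$ if $d_C(v)=3$. This is a contradiction. ∎

Call $v\in R$ *light* if $d_R(v)=2$. We record two consequences of the lemmas so far.

**(F1)** *If a light vertex has four neighbours on $C\in\mathcal C$, then $e(R,C)\le4+4\cdot2=12$.*

**(F2)** *Either $R\cong K_{2,3}$, or $R$ has four light vertices forming two disjoint nonadjacent pairs.*

Fact (F1) is immediate from Lemma 2. For (F2), use Lemma 1. If $R$ is disconnected, take two light vertices from each of two components. If $R$ is connected and $R\not\cong K_{2,3}$, take any four light vertices. They contain no triangle, since it would be a component of $R$. So they induce a subgraph of a 4-cycle.

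## 4. Short cycles

**Lemma 4.** *If $R\cong K_{2,3}$ and $C\in\mathcal C$ is short, then $G[R\cup C]\cong K_{4,4,1}$, with the singleton part in $C$.*

*Proof.* Let the sides of $R$ be $X=\{x_1,x_2,x_3\}$ and $Q=\{q_1,q_2\}$. Both are independent, so on each side the average degree in $G$ is at least $3k-1$. Hence
$$\sum_{D\in\mathcal C}e(X,D)\ge9(k-1),\qquad \sum_{D\in\mathcal C}e(R,D)\ge15(k-1)-2.\tag{1}$$

Suppose $e(R,D)\ge16$ for some $D\in\mathcal C$. Then $D$ is short and some vertex of $R$ is complete to $D$. By (F1) we may assume it is $q_1$. For each $c\in D$ the graph $R-q_1+c$ is chordless, so $c$ has at most three neighbours in $R-q_1$, and has three only if they form $X$. Since $e(R-q_1,D)\ge12$, the set $X$ is complete to $D$, contrary to (F1).

Thus $e(R,D)\le15$ for all $D$, and (1) gives $e(R,D)\ge13$ for all $D$. By (F1), no vertex of $X$ has four neighbours on any $D$. Using (1) again, we obtain
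$$d_C(x)=3\ \text{ for all }x\in X,\qquad e(Q,C)\ge4.\tag{2}$$

We also have:

$(*)$ *If $c\in C$ is a tip or has a non-neighbour in $X$, then $c$ does not have neighbours in both $X$ and $Q$.*

Indeed, suppose $c$ is adjacent to $x'\in X$ and $q\in Q$. By Lemma 2(c), some $x\in X-x'$ can replace $c$. But $R-x+c$ contains a 5-cycle with chord $x'q$.

Suppose that $X$ is complete to $\{s_1,s_2\}$. Each vertex of $X$ is adjacent to a tip, so we may assume that $t_1$ is adjacent to $x_1$ and $x_2$. By $(*)$ and (2), $e(Q,\{s_1,s_2,t_2\})\ge4$. So either some $s_i$ is complete to the path $q_1x_3q_2$, or $s_1$ is complete to a path $x_3qt_2$ with $q\in Q$. This gives one chorded cycle. The other vertex of $\{s_1,s_2\}$ forms a second, disjoint one with $x_1,t_1,x_2$, a contradiction.

So we may assume that some vertex of $X$ is nonadjacent to $s_2$, and hence adjacent to both tips. By $(*)$ the tips have no neighbours in $Q$, so by (2) the set $Q$ is complete to $\{s_1,s_2\}$. By $(*)$ again, $s_2$ has no neighbour in $X$, so $X$ is complete to $\{s_1,t_1,t_2\}$. Finally, $t_1t_2$ is not an edge, since otherwise $\{t_1,t_2,x_1,x_2\}$ and $\{s_1,q_1,x_3,q_2\}$ would span disjoint chorded cycles.

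Thus $G[R\cup C]$ is complete tripartite, with parts $X\cup\{s_2\}$, $Q\cup\{t_1,t_2\}$ and $\{s_1\}$. ∎

**Lemma 5.** *If $\mathcal C$ contains a short cycle, then $R\cong K_{2,3}$.*

*Proof.* Let $C\in\mathcal C$ be short, and suppose $R\not\cong K_{2,3}$. Let $F$ be a set of four light vertices as in (F2). It sends at least $2(6k-2)-8=12(k-1)$ edges to the cycles of $\mathcal C$. By Lemma 2(a) and (F1), it sends at most $12$ to each. So $e(F,C)=12$.

Suppose every vertex of $F$ has exactly three neighbours on $C$. No tip has three neighbours in $F$, by Lemma 2(b) applied to the fourth vertex of $F$. Therefore $F$ is complete to $\{s_1,s_2\}$, and the neighbourhoods of $t_1$ and $t_2$ split $F$ into two pairs. The edges $s_1t_1$ and $s_2t_2$, each with its pair, give two disjoint chorded cycles, a contradiction.

So some $v\in F$ is complete to $C$. By Lemma 2 and $e(F,C)=12$, every $c\in C$ has exactly two neighbours in $R-v$, both in $F$. In particular, we have shown:

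$(**)$ *In any optimal system whose remainder is not $K_{2,3}$, every vertex of the remainder with a neighbour on a short cycle is light.*

For each $c\in C$, exchanging $v$ and $c$ gives an optimal system by Lemma 2(b). Its remainder $R-v+c$ is not $K_{2,3}$, by Lemma 4, because $C+v$ contains $K_4$ and $K_{4,4,1}$ does not.

Let $x\in F-v$ have at least two neighbours on $C$. For every $c\in C$, the vertex $x$ has a neighbour on the new cycle $C-c+v$. By $(**)$, it has degree $2$ in $R-v+c$, just as in $R$. So $x$ is adjacent to $c$ if and only if it is adjacent to $v$. Since this holds for every $c$, the vertex $x$ is complete to $C+v$.

As $v$ was any vertex of $F$ complete to $C$, the vertices of $F$ with at least two neighbours on $C$ are pairwise adjacent. By the choice of $F$ there are at most two of them. Hence $e(F,C)\le4+4+1+1<12$, a contradiction. ∎

Lemmas 2(a), 4 and 5 together give:

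**(F3)** *Every vertex of $R$ has at most three neighbours on each cycle of $\mathcal C$.*

## 5. Long cycles

**Lemma 6.** *If $C\in\mathcal C$ is long, then $J=G[R\cup C]$ is complete bipartite, with $G[C]\cong K_{3,3}$ and $R\cong K_{2,m}$ for some $m\ge2$.*

*Proof.* By (F3), light vertices have degree at most $3k-1$ in $G$. By (F2), each has a light non-neighbour. So every light vertex has degree exactly $3k-1$, and has three neighbours on $C$. Lemma 2(a) now gives $|C|\le6$. By optimality, $J$ has no chorded cycle shorter than $C$.

*Step 1: $G[C]\cong K_{3,3}$.* If $|C|=5$, a chord lets us partition $V(C)$ into a triangle and an edge. A light vertex has at most one neighbour on the triangle, so it is complete to the edge. Two light vertices and this edge form a chorded 4-cycle, a contradiction. So $|C|=6$. As $J$ has no chorded cycle on four or five vertices,
$$\text{no edge of a 4-cycle in $J$ lies in a triangle of $J$.}\tag{3}$$

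Let $A$ and $B$ be the two sets of alternate vertices of $C$. By Lemma 2(a), the neighbourhood on $C$ of a light vertex is $A$ or $B$. Call this set its *type*. There are at least three light vertices, so we may name the sets so that *some light vertex $v$ has type $A$, and the number of type $B$ is not exactly one*. Every edge along $C$ lies in a 4-cycle through $v$, so $A$ and $B$ are independent by (3).

Let $b\in B$. Then $v$ can replace $b$ and is not adjacent to it, so $d_R(b)\le2$ by Lemma 2(b). Also $d_D(b)\le3$ for every other cycle $D\in\mathcal C$:

- If $D$ is long, apply Lemma 2(a) after exchanging $v$ and $b$.
- If $D$ is short, then by Lemmas 4 and 5 some $z\in D$ is complete to $R\cong K_{2,3}$. If $d_D(b)=4$, we could replace $b$ by $v$ and then $z$ by $b$. The remainder $R-v+z$ would contain a chorded cycle.

Hence $d(b)\le2+3+3(k-2)=3k-1$. Since $d(b)+d(v)\ge6k-2$, equality holds. So every $b\in B$ is complete to $A$ and has exactly two neighbours in $R$.

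*Step 2: the remainder.* Let $X$ consist of $B$ and the light vertices of type $A$, and let $W=V(R)\setminus X$. Then $A,X,W$ partition $V(J)$. Every $x\in X$ is complete to $A$, and satisfies $d(x)=3k-1$ and $d_J(x)=5$. By (3), no vertex of $J$ has neighbours in both $A$ and $X$. So $X$ is independent, and each of its vertices has exactly two neighbours in $W$. We claim that
$$\text{if $w\in W$ and $d_W(w)\le2$, then $w$ has at most two non-neighbours in $X$.}\tag{4}$$

Such a vertex $w$ has a neighbour in $X$, since otherwise it would be light of type $A$. So it has none in $A$. We may assume that $w$ has a non-neighbour in $X$. Then $d(w)\ge3k-1$, so $d_J(w)\ge5$ by (F3), and $w$ has three neighbours $x_1,x_2,x_3\in X$.

Fix $a\in A$. The set $C'=(A-a)\cup\{w,x_1,x_2,x_3\}$ induces $K_{3,3}$, so it can take the place of $C$ in the system. Deleting an induced $K_{3,3}$ with vertex set $S$ from $J$ removes $\sum_{u\in S}d_J(u)-9$ edges. All vertices of $X$ have the same degree in $J$, so optimality gives
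$$0\le e(R)-e(J-C')=d_J(w)-d_J(a)\le d_X(w)+2-|X|.$$
This proves (4).

Suppose $|W|\ge3$. By Lemma 1, (4) applies to three vertices $w_1,w_2,w_3$. Every vertex of $X$ is nonadjacent to at least one of them, so $|X|\le6$.

- If no light vertex has type $B$, there are at most three light vertices. Then $R\cong K_{2,3}$ by (F2), and $|W|=2$, a contradiction.
- Otherwise two light vertices have type $B$, and they are the only vertices of $R$ with neighbours in $B$. Then some $w_i$ is nonadjacent to all three vertices of $B$, contrary to (4).

So $|W|=2$, and $X$ is complete to $A\cup W$. By (3), $A\cup W$ is independent. The lemma follows, with $m=|R|-2\ge2$. ∎

## 6. Proof of the Theorem

Since $k\ge2$, the system $\mathcal C$ is nonempty. By Lemmas 4–6, $R\cong K_{2,m}$ with $m\ge2$, and $G[R\cup C]$ is complete multipartite for every $C\in\mathcal C$. Consequently, *in any optimal system, nonadjacent vertices of the remainder have the same neighbourhood in $G$.*

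Now let $x\in R$, and let $u$ be a non-neighbour of $x$ on some $C\in\mathcal C$. Choose $x'\ne x$ on the same side of $R$ as $x$. Then $u$ and $x'$ lie in the same part of $G[R\cup C]$, so exchanging them gives an optimal system. Its remainder contains both $u$ and $x$, so $N(u)=N(x)$. Thus, for every $x\in R$, the set
$$U_x=V(G)\setminus N(x)$$
is independent and complete to the rest of $G$.

Take $x$ on the side of $R$ of size $m$, and $q$ on the other side. The sets $U_x$ and $U_q$ are disjoint, and the vertices in neither are the common neighbours of $x$ and $q$. There is one common neighbour on each short cycle, and there are no others. Let $j$ be the number of short cycles.

If $j=0$, then $G$ is complete bipartite with sides $U_x$ and $U_q$. Here $|U_q|=d(x)=2+3(k-1)=3k-1$ and $n=|R|+6(k-1)\ge6k-2$. So $G\cong K_{3k-1,n-3k+1}$.

If $j\ge1$, then $R\cong K_{2,3}$. Both vertices on the side of $q$ have three neighbours in $R$, two on each short cycle, and three on each long cycle. They are nonadjacent and have degree $3k-j$, so $j=1$. Hence $G$ is complete tripartite, with parts $U_x$, $U_q$ and a single vertex. Since $d(x)=d(q)=3k-1$, we get $G\cong K_{3k-2,3k-2,1}$. ∎
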